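\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\osc}{osc}

\title{Graph Sensitivity of Cartesian Products with Arbitrary Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_t(G)$ be the least possible maximum degree of a subgraph of $G$ induced by $\alpha(G)+t$ vertices, and let $f(G)=f_1(G)$. After determining $f$ for hypercubes, Huang asked what can be said about other graphs. We answer this question, up to constant factors, for all Cartesian products of connected graphs of bounded order. First we prove, for connected factors of any order and of maximum degree at most $d$, that the product $G$ satisfies $f(G)\le d$ unless it is bipartite and has a perfect matching. For factors of bounded order we then determine the order of $f_t(G)$ for every $t\le |V(G)|^{1-\eta}$, where $\eta>0$ is fixed. It is bounded if $G$ is not bipartite. Otherwise it is $\Theta\bigl(\sqrt{1+b+\log^+(t/\Gamma)}\bigr)$, where $b$ is the number of balanced factors and $\Gamma$ is the product of the imbalances of the other factors. In particular, for every connected graph $H$ with an edge, $f(H^{\square k})=\Theta(\sqrt k)$ if $H$ is balanced bipartite, and $f(H^{\square k})\le\Delta(H)$ for all $k$ otherwise. We also find the exact sensitivity of every Cartesian product of cycles.
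\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or multiple edges. We use $\alpha(G)$ for the independence number, $\Delta(G)$ for the maximum degree, and $G[U]$ for the subgraph induced by $U$. The symbol $\square$ denotes the Cartesian product, and $H^{\square k}$ is the $k$-th Cartesian power of $H$. For an integer $t$ with $1\le t\le |V(G)|-\alpha(G)$, let
\[
 f_t(G)=\min\{\Delta(G[U]):U\subseteq V(G),\ |U|=\alpha(G)+t\}.
\]
Whenever we write $f_t(G)$, it is understood that $t$ lies in this range. The number $f(G)=f_1(G)$ is the \emph{sensitivity} of $G$~\cite{GK}. Huang~\cite{Huang} settled the Sensitivity Conjecture by proving that the hypercube $Q_k=K_2^{\square k}$ has $f(Q_k)\ge\lceil\sqrt k\rceil$, which matches a construction of Chung, F\"uredi, Graham, and Seymour~\cite{CFGS}. The first problem at the end of his paper asks for the behavior of $f$ on other highly symmetric graphs, and for the graphs on which his method is tight. The corresponding question for $f_t$ appears in~\cite[Question~5.1]{ZH}.

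Cartesian products are the closest relatives of the hypercube, and they have been studied one family at a time. Hong, Lai, and Liu~\cite{HLL} derived lower bounds from signings of the factors. The theorems of Alon and Zheng~\cite{AZ} and of Potechin and Tsang~\cite{PT1} give lower bounds for bipartite abelian Cayley graphs. Zeng and Hou~\cite{ZH} determined $f$ for powers of odd paths. Recently Hong, Wu, and Xia~\cite{HWX} proved that $f\ge\lceil\sqrt k\rceil$ for a product of $k$ bipartite graphs with perfect matchings, obtained equality for factors with suitable matching cuts, and determined $f$ for all products of paths. For complete factors with $q\ge3$, Tandya~\cite{Tandya} improved a bound of Dong~\cite{Dong} to $f(K_q^{\square k})=1$; the case $q=3$ was found independently by Garc\'ia-Marco and Knauer~\cite{GK}. Larger subsets of these Hamming graphs are considered in~\cite{AFGK,Popova,PT2}.

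We allow arbitrary connected factors. Our first theorem shows that a product can be more sensitive than the degrees of its factors in only one situation.

\begin{theorem}\label{thm:dichotomy}
Let $G=G_1\square\cdots\square G_k$, where each $G_i$ is a connected graph with $1\le\Delta(G_i)\le d$. Then
\[
 f(G)\le d
\]
unless $G$ is bipartite and has a perfect matching.
\end{theorem}

The bound depends neither on the number of factors nor on their orders. It is attained by stars, and by $P_3^{\square k}$ for every $k$~\cite{ZH}.

The main difficulty is that $\alpha(G)$ is not known. For the products mentioned above, one can write down a maximum independent set and compare a construction with it. In general, even the asymptotics of $\alpha(H^{\square k})$ are hard to find; see~\cite{CKP,HHP} for the case of odd wheels. We therefore start from an unknown maximum independent set and pull it back along a map $V(G)\to V(G)$ that fails to preserve at most $d$ edges at each vertex. We show that if no such map enlarges any maximum independent set, then $G$ is bipartite and $\alpha(G)=|V(G)|/2$.

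The second theorem includes the exceptional products, and it covers almost the entire range of $t$ on a logarithmic scale. The \emph{imbalance} $\gamma(H)$ of a connected bipartite graph $H$ is the absolute difference of the sizes of its two classes, and $H$ is \emph{balanced} if $\gamma(H)=0$. Logarithms are to base $2$, and $\log^+x=\max\{0,\log x\}$. Subscripts on $O$ and $\Theta$ list the parameters on which the implied constants may depend.

\begin{theorem}\label{thm:order}
Let $m\ge2$ and $0<\eta<1$. Let $G=G_1\square\cdots\square G_k$, where each $G_i$ is connected and $2\le|V(G_i)|\le m$, and let $t\le|V(G)|^{1-\eta}$.
\begin{enumerate}
\item[$(i)$] If $G$ is not bipartite, then $f_t(G)=O_m\bigl(\eta^{-1}\log(2/\eta)\bigr)$.
\item[$(ii)$] If $G$ is bipartite, let $b$ be the number of balanced factors and let $\Gamma$ be the product of the imbalances of the other factors, an empty product being $1$. Then
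\[
 f_t(G)=\Theta_{m,\eta}\Bigl(\sqrt{1+b+\log^+(t/\Gamma)}\Bigr).
\]
\end{enumerate}
\end{theorem}

Since $f_t\ge1$ always holds, Cartesian powers fall into exactly three types.

\begin{corollary}\label{cor:powers}
Fix a connected graph $H$ with at least one edge and $0<\eta<1$. Uniformly in $k\ge1$ and $t\le|V(H)|^{(1-\eta)k}$,
\[
 f_t(H^{\square k})=
 \begin{cases}
 \Theta(1),&H\text{ not bipartite},\\[2pt]
 \Theta\Bigl(\sqrt{1+\log^+(t/\gamma(H)^k)}\Bigr),&H\text{ bipartite and unbalanced},\\[4pt]
 \Theta(\sqrt k),&H\text{ bipartite and balanced}.
 \end{cases}
\]
In the first two cases, $f(H^{\square k})\le\Delta(H)$ for every $k$.
\end{corollary}

The third case does not require $H$ to have a perfect matching. The second gives, for instance, $f_t(P_{2r+1}^{\square k})=\Theta_{r,\eta}(\sqrt{\log 2t})$, a square-root law in which the dimension does not appear. Both lower bounds come from Theorem~\ref{thm:dimension-free}: in a bipartite product, a set inducing maximum degree $s$ exceeds half of the vertices by at most $C^{s^2+1}2^{-b}\Gamma$, where $C$ depends only on $m$. Its proof uses the degree condition only through Huang's theorem on subcubes. In this sense Huang's method gives the correct order for every product in Theorem~\ref{thm:order}.

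For particular factors our maps also give exact values.

\begin{theorem}\label{thm:cycles}
Let $n_1,\ldots,n_k\ge3$, and let $k_4$ be the number of indices $i$ with $n_i=4$. Then
\[
 f(C_{n_1}\square\cdots\square C_{n_k})=
 \begin{cases}
 1,&\text{some }n_i\text{ is odd},\\
 \lceil\sqrt{k+k_4}\rceil,&\text{every }n_i\text{ is even}.
 \end{cases}
\]
\end{theorem}

The odd case is the new part of this statement; the even case follows directly from~\cite{HWX}.

Section~\ref{sec:maps} sets up the notation and constructs the maps. Theorems~\ref{thm:dichotomy} and~\ref{thm:cycles} are proved in Sections~\ref{sec:arbitrary} and~\ref{sec:cycles}. Sections~\ref{sec:nonbip} and~\ref{sec:bip} contain the two parts of Theorem~\ref{thm:order}, and Section~\ref{sec:remarks} lists what remains open.

\section{Marginals and maps of small defect}\label{sec:maps}

From now on $G=G_1\square\cdots\square G_k$, every factor is connected and has at least two vertices, and $N=|V(G)|$. An edge has \emph{direction} $i$ if its ends differ in coordinate $i$. A \emph{line} in direction $i$ is a copy of $G_i$ obtained by fixing the other coordinates. For $T\subseteq[k]=\{1,\ldots,k\}$, let $G_T$ be the product of the factors indexed by $T$, where $G_\emptyset$ is a single vertex. The \emph{slice} of $S\subseteq V(G)$ at $z\in V(G_T)$ is the set $\{y\in V(G_{[k]\setminus T}):(z,y)\in S\}$. The \emph{density} of $S$ is $|S|/N$, and $\one_S$ is its indicator function.

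For $\mu:V(G)\to\mathbb R$, let $\E\mu$ be the mean of $\mu$ and put $\|\mu\|=\E|\mu|$. The \emph{marginal} $\mu_T:V(G_T)\to\mathbb R$ is obtained by averaging over the coordinates outside $T$. We also regard it as a function on $V(G)$.

As in~\cite{HWX}, a \emph{bipartition character} is a function $\rho$ with values $\pm1$ that has opposite values on adjacent vertices. Characters of the factors multiply to a character of the product. Hence imbalance is multiplicative, and a bipartite product is balanced exactly when one of its factors is.

We use two known facts about the hypercube. The first is due to Huang~\cite{Huang}. The second is the construction of~\cite{CFGS}, in the form proved in~\cite[Lemma~2.2]{HWX}.

\begin{theorem}\label{thm:huang}
Every set of more than $2^{n-1}$ vertices of $Q_n$ induces a subgraph of maximum degree at least $\sqrt n$.
\end{theorem}

\begin{lemma}\label{lem:cfgs}
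For each $r\ge1$ there is a coloring $\chi:V(Q_r)\to\{-1,1\}$ with $\sum_x\chi(x)=2$ in which every vertex has at most $\lceil\sqrt r\rceil$ neighbors of its own color.
\end{lemma}

Let $\Phi:V(G)\to V(G)$ be any map. An edge $xy$ is \emph{broken} if $\Phi(x)\Phi(y)$ is not an edge. The \emph{defect} of $\Phi$ is the largest number of broken edges at a vertex. Define
\[
 \gain_D(\mu)=\max\{\E(\mu\circ\Phi)-\E\mu:\Phi\text{ has defect at most }D\}.
\]
The identity map shows that $\gain_D(\mu)\ge0$.

\begin{lemma}\label{lem:basic}
Let $D\ge0$ and $\mu:V(G)\to\mathbb R$.
\begin{enumerate}
\item[$(i)$] If $I$ is independent and $\Phi$ has defect at most $D$, then $\Phi^{-1}(I)$ induces maximum degree at most $D$. In particular, some set of size $|I|+N\gain_D(\one_I)$ induces maximum degree at most $D$.
\item[$(ii)$] For $T\subseteq[k]$, the gain of $\mu_T$ in $G_T$ satisfies $\gain_D(\mu_T)\le\gain_D(\mu)$.
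\item[$(iii)$] If $\Delta(G_j)\le D$, then $\mu_{\{j\}}(v)-\E\mu\le\gain_D(\mu)$ for all $v\in V(G_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every edge inside $\Phi^{-1}(I)$ is broken, which gives $(i)$. For $(ii)$, extend a map on $V(G_T)$ by the identity in the other coordinates; this does not change its defect. For $(iii)$, apply $(ii)$ to the constant map on $V(G_j)$ with value $v$.
\end{proof}

A \emph{neighbor map} of a graph sends every vertex to one of its neighbors. A vertex set $Z$ is \emph{separated} if its distinct members are at distance at least three. No vertex has two neighbors in such a set. Hence there is a neighbor map that \emph{points to} $Z$, meaning that it sends every neighbor of a vertex $z\in Z$ to $z$.

The next construction is modeled on the low-degree subgraphs of Hamming graphs in~\cite{GK,Tandya}, and most closely on~\cite[Proposition~2.1]{AFGK}, where the last nonzero coordinate of a word receives special treatment. We separate that idea from the arithmetic of the alphabet and from any particular independent set.

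\begin{lemma}\label{lem:exit}
For $i<k$, let $Z_i\subseteq V(G_i)$ be a possibly empty separated set, and let $\psi_i$ be a neighbor map pointing to it. For each $z\in Z_1\times\cdots\times Z_{k-1}$, let $\psi^z$ be any neighbor map of $G_k$. Given $x\in V(G)$, let $\ell(x)$ be the least $i<k$ with $x_i\notin Z_i$, and put $\ell(x)=k$ if there is none. Obtain $\Phi(x)$ from $x$ by replacing coordinate $i=\ell(x)$ with $\psi_i(x_i)$ if $i<k$, and with $\psi^{(x_1,\ldots,x_{k-1})}(x_k)$ if $i=k$.

Then every broken edge $xy$ satisfies $\ell(x)=\ell(y)$ and has direction $\ell(x)$. In particular, $\Phi$ has defect at most $\max_i\Delta(G_i)$. Moreover, for every $\mu:V(G)\to\mathbb R$,
\begin{equation}\label{eq:exit}
 \E(\mu\circ\Phi)-\E\mu
 =\sum_{i=1}^k\E\bigl[\one_{\{\ell=i\}}\,(\mu_{[i]}\circ\Phi-\mu_{[i]})\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $xy$ be an edge of direction $j$, with $i=\ell(x)\le\ell(y)$. If $i<\ell(y)$, then $x_i\notin Z_i$ and $y_i\in Z_i$. Thus $j=i$ and $\psi_i(x_i)=y_i$, so $\Phi(x)=y$. Since $\Phi(y)$ is a neighbor of $y$, the edge is not broken.

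Now suppose that $\ell(y)=i$. We cannot have $j<i$, because $Z_j$ contains no two adjacent vertices. If $j>i$, then $\Phi$ makes the same change to coordinate $i$ of $x$ and of $y$, and again the edge is not broken. This leaves only $j=i$.

Finally, both the event $\ell(x)=i$ and the change made on that event are determined by $x_1,\ldots,x_i$, and $\Phi$ then fixes the later coordinates. Averaging over those coordinates gives~\eqref{eq:exit}.
\end{proof}

\section{Cartesian products of arbitrary graphs}\label{sec:arbitrary}

A nonconstant function whose mean cannot be increased must have an alternating marginal.

\begin{lemma}\label{lem:rigid}
Suppose that $\Delta(G_i)\le d$ for all $i$, and let $\mu:V(G)\to\mathbb R$ be nonconstant with $\gain_d(\mu)=0$. Then there is a nonempty $T\subseteq[k]$ such that $G_T$ is balanced bipartite and
\[
 \mu_T=\E\mu+c\rho,
\]
where $c>0$ and $\rho$ is a bipartition character of $G_T$.
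\end{lemma}

\begin{proof}
Choose $T$ minimal under inclusion such that $\mu_T$ is nonconstant, and put $\phi=\mu_T-\E\mu$. All marginals of $\phi$ on proper subsets of $T$ vanish. By Lemma~\ref{lem:basic}$(ii)$ we have $\gain_d(\phi)=0$. By part $(iii)$, every one-coordinate marginal of $\mu$ is at most its mean and hence is constant. Thus $|T|\ge2$.

Relabel so that $T=[j]$. Fix a neighbor map $\psi$ of $G_j$. For $z\in V(G_{[j-1]})$, apply Lemma~\ref{lem:exit} to $G_T$ and $\phi$, with $Z_i=\{z_i\}$ and $\psi^z=\psi$. Only the last term of~\eqref{eq:exit} survives, so
\[
 \sum_{v\in V(G_j)}\phi(z,\psi(v))\le\sum_{v\in V(G_j)}\phi(z,v)=0.
\]
The sum of the left-hand side over all $z$ is zero, since $\phi_{\{j\}}=0$. Therefore
\begin{equation}\label{eq:zero}
 \sum_{v\in V(G_j)}\phi(z,\psi(v))=0
 \quad\text{for every $z$ and every neighbor map $\psi$.}
\end{equation}

Changing $\psi$ at a single vertex in~\eqref{eq:zero} shows that $\phi(z,\cdot)$ is constant on each neighborhood in $G_j$. Hence $\phi(z,u)+\phi(z,v)$ has the same value on any two edges $uv$ with a common end. By connectivity it has one value $c_z$ on all edges. Summing $\phi(z,v)+\phi(z,\psi(v))=c_z$ over $v$ gives $c_z=0$.

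Any coordinate of $T$ could have been placed last. It follows that $\phi(x)=-\phi(y)$ for every edge $xy$ of $G_T$. As $G_T$ is connected and $\phi$ is not identically zero, $\phi$ is a positive multiple of a bipartition character. Its mean is zero, so $G_T$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Assume that $f(G)>d$, and put $p=\alpha(G)/N$. By Lemma~\ref{lem:basic}$(i)$, the indicator function of every maximum independent set has $\gain_d$ equal to zero.

Apply Lemma~\ref{lem:rigid} to the indicator function of one such set $I$, obtaining $T$. Let $X,Y$ be the classes of $G_T$, and put $R=G_{[k]\setminus T}$. The slices $S,S'$ of $I$ at the two ends of an edge of $G_T$ are disjoint independent sets of $R$, of densities $p+c$ and $p-c$. Since $|X|=|Y|$, the independent set
\[
 (X\times S)\cup(Y\times S')
\]
has density $p$, so it is also maximum. Its marginal on $R$ is $\nu=(\one_S+\one_{S'})/2$. Lemma~\ref{lem:basic}$(ii)$ gives $\gain_d(\nu)=0$.

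Suppose that $\nu$ is nonconstant. A second application of Lemma~\ref{lem:rigid} gives $T'\subseteq[k]\setminus T$ with $G_{T'}$ bipartite, and a vertex $z$ of $G_{T'}$ with $\nu_{T'}(z)>p$. The slices of $S$ and $S'$ at $z$ are disjoint independent sets whose average density is $\nu_{T'}(z)$. Place them over the two classes of the balanced bipartite graph $G_{T\cup T'}$, as above. The result is an independent set of $G$ of density greater than $p$, which is impossible.

Hence $\nu$ is constant. Its values lie in $\{0,1/2\}$ and its mean is $p>0$, so $p=1/2$ and $S\cup S'=V(R)$. Thus $R$ is bipartite, and so is $G=G_T\square R$. By K\H{o}nig's theorem, a bipartite graph with $\alpha(G)=N/2$ has a perfect matching.
\end{proof}

When the factors are regular, and in particular when they are vertex-transitive, this gives a classification with no dependence on their orders. The bipartite half uses the arguments of~\cite[Lemmas~3.1 and~5.4]{HWX}.

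\begin{corollary}\label{cor:regular}
Suppose that each $G_i$ is regular of degree at most $d$. If some factor is not bipartite, then $f(G)\le d$. Otherwise $\sqrt k\le f(G)\le\sqrt{dk}+d$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:dichotomy}. In the second, each factor has a perfect matching. These matchings partition $G$ into copies of $Q_k$, and Theorem~\ref{thm:huang} gives the lower bound.

Put $w=\lceil\sqrt{k/d}\rceil$ and split $[k]$ into at most $wd$ nonempty blocks of size at most $w$. Fix $o\in V(G)$. Let $F(x)=1$ if $x$ differs from $o$ in every block, and $F(x)=0$ otherwise. If $F(x)=1$, then $F$ changes on at most one edge at $x$ per block. If $F(x)=0$, all such edges belong to a single block. In both cases there are at most $wd\le\sqrt{dk}+d$ of them. They are the monochromatic edges of the coloring $\rho(-1)^F$, where $\rho$ is a bipartition character of $G$. Every block is balanced, so $\sum\rho(-1)^F=-2\sum\rho F=\pm2$. One color class therefore has $N/2+1$ vertices.
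\end{proof}

\section{Cartesian products of cycles}\label{sec:cycles}

On a cycle, the neighbor maps can be chosen to lose much less than Lemma~\ref{lem:exit} allows.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Suppose first that some length is odd, and order the factors so that $n=n_k$ is the least odd length. Identify $V(C_{n_i})$ with $\mathbb Z_{n_i}$. Choose graph homomorphisms $h_i:C_{n_i}\to C_n$ such that $h_k$ is the identity and $h_i$ is the parity map onto $\{0,1\}$ when $n_i$ is even. Then $h(x)=\sum_ih_i(x_i)$ is a homomorphism from $G$ to $C_n$. Let $S$ be a maximum independent set of $C_n$. The independent set $I=h^{-1}(S)$ has $(n-1)/2$ vertices on each line in direction $k$, so it is maximum.

Apply Lemma~\ref{lem:exit} with $Z_i=\{0\}$, where $\psi_i$ moves each nonzero vertex one step closer to $0$. Let $L$ be the line in direction $k$ through the origin. Every vertex of $L\setminus I$ has a neighbor in $L\cap I$, so we may choose the neighbor map on $L$ to send $L\setminus I$ into $I$. Put $U=\Phi^{-1}(I)$. Then $U\cap L=L\setminus I$ has $(n+1)/2$ vertices. Every other line in direction $k$ is mapped bijectively onto such a line. Hence $|U|=\alpha(G)+1$.

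An edge $xy$ inside $U$ is broken, so it has direction $i=\ell(x)=\ell(y)$. If $i=k$, it is the unique edge of $L\setminus I$. If $i<k$ and $n_i$ is odd, then $x_i,y_i\ne0$, and $x_iy_i$ must be the edge opposite $0$, since $\psi_i$ preserves all other edges avoiding $0$. If $i<k$ and $n_i$ is even, then $\psi_i(x_i)$ and $\psi_i(y_i)$ have opposite parities. In that case $h(\Phi(x))$ and $h(\Phi(y))$ are adjacent and cannot both lie in $S$. Thus each vertex of $U$ has at most one neighbor in $U$, and $f(G)=1$.

For even lengths we use~\cite[Theorem~5.1]{HWX}. It gives sensitivity $\lceil\sqrt j\rceil$ for a product of $j$ connected bipartite graphs with perfect matchings, provided that each factor has a vertex set which meets its two classes in different numbers of vertices and whose edge boundary is a matching. Replace each $C_4$ by $K_2\square K_2$. Then take one vertex in each $K_2$ and three consecutive vertices in each remaining cycle.
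\end{proof}

\section{The $t$-sensitivity of non-bipartite products}\label{sec:nonbip}

To gain many vertices, we group the factors into blocks and use large separated sets in Lemma~\ref{lem:exit}. For Hamming graphs, grouping is carried out by summing coordinates~\cite{AFGK,PT2}. No such operation is available here, and we need a quantitative form of Lemma~\ref{lem:rigid} instead.

An \emph{$(m,w)$-block} is a product of at most $w$ connected graphs, each with between $2$ and $m$ vertices, at least one of which is not bipartite. For a real function $\phi$ on the vertices of a graph, let $M\phi(x)$ and $A\phi(x)$ be the maximum and the average of $\phi$ over the neighbors of $x$.

\begin{lemma}\label{lem:poincare}
Every real function $\phi$ on an $(m,w)$-block satisfies
\[
 \|\phi-\E\phi\|\le m^3w^2\,\E(M\phi-A\phi).
\]
\end{lemma}

\begin{proof}
Let $\osc(x)$ be the difference between the largest and smallest values of $\phi$ on the neighbors of $x$. All degrees are at most $mw$, so $\osc\le mw(M\phi-A\phi)$.

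Assume that the first factor is not bipartite, and fix a coordinate $i$. Fixing all coordinates outside $\{1,i\}$ partitions the block into connected non-bipartite subgraphs $L$ with at most $m^2$ vertices each. Any $u,v\in L$ are joined in $L$ by a walk of even length. On a shortest such walk $u=v_0,\ldots,v_{2l}=v$, the vertices with odd indices are distinct. Since $|\phi(v_{2j})-\phi(v_{2j+2})|\le\osc(v_{2j+1})$, we obtain
\[
 |\phi(u)-\phi(v)|\le\sum_{x\in L}\osc(x).
\]
Consequently $\|\phi-\E_i\phi\|\le m^2\,\E\osc$, where $\E_i$ averages over coordinate $i$. These operators do not increase $\|\cdot\|$. Averaging over the coordinates one after another therefore gives $\|\phi-\E\phi\|\le wm^2\,\E\osc$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:gain}
Let $H=H_1\square\cdots\square H_r$, where each $H_i$ is an $(m,w)$-block, and put $D=mw$. Then every $\mu:V(H)\to\mathbb R$ satisfies
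\[
 \gain_D(\mu)\ge D^{-7r}\|\mu-\E\mu\|.
\]
\end{lemma}

\begin{proof}
Treat the blocks as the factors of $H$. They have maximum degree at most $D-1$. Greedy coloring therefore partitions each $V(H_i)$ into $q=D^2$ separated classes, some of which may be empty. Fix a neighbor map pointing to each class. Put
\[
 \varepsilon=\gain_D(\mu),\qquad
 \xi_i=\mu_{[i]}-\mu_{[i-1]},\qquad
 \delta_i=q^{1-i}\|\xi_i\|,
\]
where $\mu_{[0]}=\E\mu$. We claim that
\begin{equation}\label{eq:recursion}
 \delta_j\le D^4\Bigl(\varepsilon+\sum_{i<j}\delta_i\Bigr)
 \qquad(1\le j\le r).
\end{equation}

Fix $j$, and apply Lemma~\ref{lem:exit} to $H_{[j]}$ and $\mu_{[j]}$. For $i<j$, let $Z_i$ be one of the $q$ classes, chosen uniformly and independently, and let $\psi_i$ be its neighbor map. Let $\psi^z(v)$ be a neighbor of $v$ that maximizes $\xi_j(z,\cdot)$. For every choice, the left-hand side of~\eqref{eq:exit} is at most $\varepsilon$. In the $i$-th term on the right we may replace $\mu_{[i]}$ by $\xi_i$, because $\Phi$ fixes the first $i-1$ coordinates when $\ell=i$.

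Let $i<j$. Each vertex has at most $D-1$ preimages under $\psi_i$. The absolute value of the $i$-th term is therefore at most
\[
 D\,\E\bigl[\one_{\{x_1\in Z_1,\ldots,x_{i-1}\in Z_{i-1}\}}\,|\xi_i|\bigr],
\]
whose average over the random classes is $D\delta_i$.

The average of the $j$-th term is $q^{1-j}\E(M\xi_j-\xi_j)=q^{1-j}\E M\xi_j$, where $M$ and $A$ now act in coordinate $j$. The function $\xi_j$ has mean zero on every line in direction $j$, so Lemma~\ref{lem:poincare} gives
\[
 \E M\xi_j\ge D^{-3}\|\xi_j\|+\E A\xi_j.
\]
Since $A$ is linear, $\E A\xi_j=\E A\nu$, where $\nu=\mu_{\{j\}}-\E\mu$. By Lemma~\ref{lem:basic}$(iii)$, the function $\varepsilon-\nu$ is nonnegative, and its mean is $\varepsilon$. Bounding its average on each neighborhood by its sum there, we get $\E A(\varepsilon-\nu)\le(D-1)\varepsilon$. Thus $\E A\xi_j\ge-(D-1)\varepsilon$.

Together these estimates give
\[
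 \varepsilon\ge D^{-3}\delta_j-(D-1)\varepsilon-D\sum_{i<j}\delta_i,
\]
which is~\eqref{eq:recursion}. By induction, $\varepsilon+\sum_{i\le r}\delta_i\le(1+D^4)^r\varepsilon\le D^{5r}\varepsilon$. Hence
\[
 \|\mu-\E\mu\|\le\sum_{i=1}^r\|\xi_i\|\le q^r\sum_{i=1}^r\delta_i\le D^{7r}\varepsilon.\qedhere
\]
\end{proof}

The loss per block is polynomial in $w$, whereas a product of $w$ factors has at least $2^w$ vertices. This is the source of the exponent $1-\eta$.

\begin{proof}[Proof of Theorem~\ref{thm:order}$(i)$]
Choose a positive integer $w=O_m(\eta^{-1}\log(2/\eta))$ with $16\log(mw)/w\le\eta/m$; in particular, $w\ge4$. We show that $f_t(G)\le D=mw$. If $k<w$, then $\Delta(G)\le D$, so assume that $k\ge w$. Put $r=\lceil k/w\rceil\le2k/w$ and $\varepsilon=D^{-8r}$. Since $N\ge2^k$ and $D\ge4m$,
\begin{equation}\label{eq:epsilon}
 \varepsilon\ge2^{-\eta k/m}\ge\max\{N^{-\eta},e^{-k/m}\},
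 \qquad \frac{D^{-7r}}{2m}\ge2\varepsilon.
\end{equation}
It suffices to find a set of size at least $\alpha(G)+\varepsilon N$ inducing maximum degree at most $D$. Let $n\ge1$ be the number of non-bipartite factors. Note that every product of graphs of order at most $m$ is $m$-colorable: label each factor injectively by $\mathbb Z_m$ and add the labels.

Suppose that $n\ge r$. The factors can then be grouped into $r$ many $(m,w)$-blocks. Let $I$ be a maximum independent set, of density $p$. The coloring gives $p\ge1/m$. Also $p\le1-1/m$, because $I$ contains no whole line. Thus $\|\one_I-p\|=2p(1-p)\ge1/m$. Lemmas~\ref{lem:gain} and~\ref{lem:basic}$(i)$ provide the required set.

Suppose instead that $n<r$, so that $n\le k/2$. Write $G=B\square H$, where $B$ is the product of the bipartite factors and $H$ is the product of the others. Choose disjoint independent sets $S,S'$ of $H$ with $|S|+|S'|$ maximum. Put $\nu=(\one_S+\one_{S'})/2$ and $p=\E\nu$. No line of $H$ lies in $S\cup S'$, so $1/m\le2p\le1-1/m$ and
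\[
 \|\nu-p\|=2p(1-2p)\ge\frac1{2m}.
\]
Apply Lemma~\ref{lem:gain} with each factor of $H$ as a block. By~\eqref{eq:epsilon}, some map $\Phi$ on $V(H)$ of defect at most $D$ has $\E(\nu\circ\Phi)\ge p+2\varepsilon$. The sets $\Phi^{-1}(S)$ and $\Phi^{-1}(S')$ are disjoint, and each induces maximum degree at most $D$. Place the larger one over the larger class of $B$, and the other over the other class. This gives a subset of $V(G)$ of density at least $p+2\varepsilon$ that induces maximum degree at most $D$.

It remains to check that $\alpha(G)/N\le p+\varepsilon$. Fix an edge in each factor of $B$. Given a vertex of $B$, find its first coordinate that is an end of the fixed edge, if there is one, and change it to the other end. This defines a matching of $B$ that misses a fraction at most $(1-2/m)^{k-n}\le e^{-k/m}\le\varepsilon$ of the vertices. An independent set of $G$ has at most $|S|+|S'|$ vertices over each edge of this matching, so its density is at most $p+\varepsilon$.
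\end{proof}

\section{The $t$-sensitivity of bipartite products}\label{sec:bip}

In this section each $G_i$ is bipartite and has at most $m$ vertices, and $b$ and $\Gamma$ are as in Theorem~\ref{thm:order}. Write $\gamma_i=\gamma(G_i)$, and choose a bipartition character $\rho_i$ of $G_i$ with sum $\gamma_i$. Both classes of $G_i$ are nonempty, so $\gamma_i\le|V(G_i)|-2$.

\begin{theorem}\label{thm:dimension-free}
There is a constant $C=C(m)\ge2$ such that, for every integer $s\ge0$ and every $U\subseteq V(G)$ with $\Delta(G[U])\le s$,
\[
 2|U|-N\le C^{s^2+1}\,2^{-b}\,\Gamma.
\]
\end{theorem}

The lower bounds in~\cite{HWX,PT1} come from covering a graph evenly by cubes. Such a cover cannot exist when $G$ is unbalanced. We express $2|U|-N$ as a Taylor polynomial plus a weighted sum over cubes. Huang's theorem makes that sum nonpositive, and its size is enough to absorb the error made in estimating the polynomial. We begin with an elementary lemma.

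\begin{lemma}\label{lem:weights}
Let $H$ be a connected bipartite graph with bipartition character $\rho$, and let $h:V(H)\to\mathbb R$ satisfy $\sum_v\rho(v)h(v)=0$. Then there are real edge weights $\omega$ with $\sum_{e\ni v}\omega(e)=h(v)$ for every vertex $v$ and $|\omega(e)|\le\sum_v|h(v)|$ for every edge $e$.
\end{lemma}

\begin{proof}
Choose a spanning tree, and give all other edges weight zero. For a tree edge $e$ with an end $v$, let $L$ be the component containing $v$ after $e$ is removed from the tree, and put $\omega(e)=\rho(v)\sum_{x\in L}\rho(x)h(x)$. By the hypothesis, this equals $-\rho(v)\sum_{x\notin L}\rho(x)h(x)$, so it does not depend on the chosen end. As $e$ runs over the tree edges at $v$, the complements of the sets $L$ partition $V(H)\setminus\{v\}$. The weights at $v$ therefore sum to $h(v)$.
\end{proof}

We also use Chebyshev's classical bound~\cite{Rivlin}: a real polynomial of degree at most $n$ whose absolute value is at most $1$ on $[-1,1]$ has absolute value at most $(2x)^n$ at each $x\ge1$.

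\begin{proof}[Proof of Theorem~\ref{thm:dimension-free}]
Put $n=s^2+1$ and $\theta=1-1/m$. Since $\binom kn\le(ek/n)^n$ and $\theta<1$, there is $c=c(m)\in(0,1)$ such that
\begin{equation}\label{eq:small-n}
 (16m^3)^n\binom kn\theta^{k-n}\le1\quad\text{whenever }1\le n\le ck.
\end{equation}
If $n>ck$, then $2|U|-N\le m^k\le(2m)^{n/c}2^{-b}$, and we are done. Assume that $n\le ck$.

A \emph{cell} is a set $Q=\prod_{i\in T}e_i\times\prod_{i\notin T}\{x_i\}$, where $|T|=n$, $e_i\in E(G_i)$, and $x_i\in V(G_i)$. It induces a copy of $Q_n$. Put $g=2\one_U-1$ and $g(Q)=\sum_{x\in Q}g(x)$. As $s<\sqrt n$, Theorem~\ref{thm:huang} gives $g(Q)\le0$ for every cell. Let $W=\sum_Q|g(Q)|$, summed over all cells.

For a tuple $u=(u_1,\ldots,u_k)$ of functions $u_i:V(G_i)\to\mathbb R$, define
\[
 P(u)=\sum_{x\in V(G)}g(x)\prod_{i=1}^ku_i(x_i).
\]
Call $u$ \emph{admissible} if $\sum_v\rho_i(v)u_i(v)=\gamma_i$ for each $i$. The all-one tuple $\one$ is admissible, and $P(\one)=2|U|-N$. The tuple $a$ given by
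\[
 a_i(v)=1-\frac{\deg_{G_i}(v)}m
\]
is also admissible, since the two classes of $G_i$ have equal degree sums. It satisfies $0<a_i\le\theta$. Regard $P$ as a polynomial in the variables $u_i(v)$, and let $R$ be its Taylor polynomial of order $n-1$ at $a$.

Let $u$ be admissible. By Lemma~\ref{lem:weights}, there are edge weights $\omega_i$ on $G_i$ with vertex sums $u_i-a_i$. Put $u^\lambda=a+\lambda(u-a)$. For any such weights, the product rule gives
\[
 \frac1{n!}\frac{d^n}{d\lambda^n}P(u^\lambda)
 =\sum_{|T|=n}\sum_xg(x)\prod_{i\in T}\Bigl(\sum_{e\ni x_i}\omega_i(e)\Bigr)\prod_{i\notin T}u_i^\lambda(x_i).
\]
Grouping the terms by cells and applying Taylor's formula, we obtain
\begin{equation}\label{eq:taylor}
 P(u)-R(u)=\int_0^1n(1-\lambda)^{n-1}
 \sum_Qg(Q)\prod_{i\in T}\omega_i(e_i)\prod_{i\notin T}u_i^\lambda(x_i)\,d\lambda.
\end{equation}

First take $u=\one$. We may give every edge weight $1/m$, and we have $u_i^\lambda\ge\lambda$. Since $g(Q)\le0$ for all $Q$,
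\begin{equation}\label{eq:negative}
 P(\one)-R(\one)\le-Wm^{-n}\int_0^1n(1-\lambda)^{n-1}\lambda^{k-n}\,d\lambda
 =-Wm^{-n}\binom kn^{-1}.
\end{equation}

To bound $R(\one)$, consider the admissible tuples $y^z$ defined by
\[
 y_i^z(v)=z+(1-z)\frac{\gamma_i}{|V(G_i)|}\rho_i(v)\qquad(z\in\mathbb R),
\]
so that $y^1=\one$. Let $0\le z\le1/(2m)$. If $G_i$ is balanced, then $y_i^z=z$, so $|y_i^z|\le\theta$ and $\sum_v|y_i^z(v)|\le1/2$. If $G_i$ is unbalanced, then $1/m\le\gamma_i/|V(G_i)|\le1-2/m$. In this case $|y_i^z|\le1-2(1-z)/m\le\theta$. Moreover $\rho_iy_i^z\ge(1-z)/m-z\ge0$, so admissibility gives $\sum_v|y_i^z(v)|=\gamma_i$. It follows that $|P(y^z)|\le2^{-b}\Gamma$.

Apply~\eqref{eq:taylor} with $u=y^z$. Lemma~\ref{lem:weights} provides weights of absolute value at most $2m$, and $|u_i^\lambda|\le\theta$ for $0\le\lambda\le1$. Hence
\[
 |R(y^z)|\le2^{-b}\Gamma+W(2m)^n\theta^{k-n}
 \qquad\text{for }0\le z\le\frac1{2m}.
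\]
The function $R(y^z)$ is a polynomial in $z$ of degree less than $n$. Chebyshev's bound, in the variable $4mz-1$, shows that $|R(\one)|$ is at most $(8m)^n$ times the right-hand side. Combining this with~\eqref{eq:negative} yields
\[
 2|U|-N\le(8m)^n2^{-b}\Gamma
 +W\left((16m^2)^n\theta^{k-n}-m^{-n}\binom kn^{-1}\right).
\]
The coefficient of $W$ is nonpositive by~\eqref{eq:small-n}.
\end{proof}

For the upper bound on $f_t$, we pull the coloring of Lemma~\ref{lem:cfgs} back to a subproduct. Related lifts are used in~\cite{AFGK,HWX}.

\begin{lemma}\label{lem:lift}
Let $w\ge1$ be an integer, and let $J\subseteq[k]$ be nonempty and contain the indices of all balanced factors. Then there is $U\subseteq V(G)$ with
\[
 \Delta(G[U])\le mw\bigl\lceil\sqrt{|J|}\bigr\rceil
 \quad\text{and}\quad
 2|U|-N\ge2^{-|J|/w}\,|V(G_J)|\prod_{i\notin J}\gamma_i.
\]
\end{lemma}

\begin{proof}
Split $J$ into $r=\lceil|J|/w\rceil$ nonempty parts of size at most $w$. Proper $2$-colorings of the corresponding subproducts combine to a homomorphism $\tau:G_J\to Q_r$. Take $\chi$ from Lemma~\ref{lem:cfgs}. For $y\in\mathbb Z_2^r=V(Q_r)$, define
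\[
 \Psi_y(x)=\chi\bigl(\tau((x_i)_{i\in J})+y\bigr)\prod_{i\notin J}\rho_i(x_i).
\]
A monochromatic edge of $\Psi_y$ has its direction in $J$ and is mapped to a monochromatic edge of $\chi$. At a given vertex, at most $mw$ edges are mapped to any one cube edge. Each color class therefore induces maximum degree at most $mw\lceil\sqrt r\rceil$. The average of $\sum_x\Psi_y(x)$ over $y$ is $2^{1-r}|V(G_J)|\prod_{i\notin J}\gamma_i$, and $r-1\le|J|/w$. Choose $y$ for which the sum is at least this average, and let $U=\Psi_y^{-1}(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}$(ii)$]
Put $\Lambda=1+b+\log^+(t/\Gamma)$, and let $C$ be the constant in Theorem~\ref{thm:dimension-free}.

Let $U$ have $\alpha(G)+t\ge N/2+t$ vertices and induce maximum degree $s\ge1$. That theorem gives $\log^+(t/\Gamma)\le(s^2+1)\log C$. If $b\ge1$, let $B$ be the product of the balanced factors. Some slice of $U$ contains more than half of $V(B)$. Applying the theorem to $B$ gives $1\le C^{s^2+1}2^{-b}$, so $b\le(s^2+1)\log C$. Thus $\Lambda=O_m(s^2)$, which is the lower bound.

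For the upper bound, the case $s=0$ of Theorem~\ref{thm:dimension-free} gives $2\alpha(G)-N\le C\Gamma$. It is therefore enough to find a set $U$ that induces maximum degree $O_{m,\eta}(\sqrt\Lambda)$ and satisfies
\begin{equation}\label{eq:goal}
 2|U|-N\ge C\Gamma+2t.
\end{equation}
Put $\beta=\sqrt{1+2/m}$, and fix an integer $w=w(m,\eta)\ge2/\eta$ with $2^{1/w}\le\beta$. Every factor has $|V(G_i)|\ge\gamma_i+2\ge\beta^2\max\{\gamma_i,1\}$. Hence the set in Lemma~\ref{lem:lift} satisfies $2|U|-N\ge\beta^{|J|}\Gamma$.

Let $j$ be the least integer with $j\ge\max\{b,1\}$ and $\beta^j\ge C+2t/\Gamma$. Then $j=O_m(\Lambda)$. If $j\le k$, Lemma~\ref{lem:lift} with $|J|=j$ gives the required set.

If $j>k$, then $k=O_m(\Lambda)$, and we take $J=[k]$. Since $N\ge2^k$, the resulting set has
\[
 2|U|-N\ge\max\{\beta^k\Gamma,\,N^{1-\eta/2}\}.
\]
Once $k$ exceeds a constant $k_0(m,\eta)$, the right-hand side is at least $\max\{2C\Gamma,4t\}$, and~\eqref{eq:goal} holds. If $k\le k_0$, then $f_t(G)\le\Delta(G)\le mk_0$.
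\end{proof}

Corollary~\ref{cor:powers} follows by taking all factors equal to $H$. For balanced $H$ we have $b=k$, $\Gamma=1$, and $\log t=O_H(k)$. For unbalanced $H$ we have $b=0$ and $\Gamma=\gamma(H)^k$. The last assertion of the corollary is Theorem~\ref{thm:dichotomy}, since an unbalanced bipartite graph has no perfect matching.

\section{Concluding remarks}\label{sec:remarks}

A linear dependence on $d$ is necessary in Theorem~\ref{thm:dichotomy}, even for high powers of vertex-transitive graphs. The graph $G=K_{r,r,r}^{\square k}$ is $3$-colorable, so a set of more than $\alpha(G)$ vertices has more than $r$ vertices on some line. These vertices meet at least two parts of $K_{r,r,r}$, and one of them is adjacent to at least half of them. Thus $f(G)>r/2=d/4$ for every $k$.

Both bounds for bipartite factors in Corollary~\ref{cor:regular} can be asymptotically sharp. The lower bound is sharp for $K_2$. If $d$ is a power of two, then $K_{d,d}^{\square k}$ is a Cayley graph of degree $dk$ on an elementary abelian $2$-group, so $f(K_{d,d}^{\square k})\ge\sqrt{dk}$ by~\cite{AZ}. The constant in the balanced case of Corollary~\ref{cor:powers} therefore depends on $H$, and our arguments do not determine it. In particular, they do not settle the two problems of Hong, Wu, and Xia~\cite{HWX}, which ask for exact values.

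\begin{problem}
Does $f(H^{\square k})/\sqrt k$ converge for every connected balanced bipartite graph $H$? If so, what is the limit?
\end{problem}

Theorem~\ref{thm:dichotomy} and Corollary~\ref{cor:regular} involve only the degrees of the factors, whereas Theorem~\ref{thm:order} also involves their orders. For $t=1$, the only products not covered in terms of degrees alone are the bipartite ones that have a perfect matching and an irregular factor.

\begin{problem}
Determine $f(G)$, up to a factor depending only on $d$, for all Cartesian products $G$ of connected bipartite graphs of maximum degree at most $d$.
\end{problem}

\end{document}
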